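\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\bP}{\mathbf P}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\bs}{\backslash}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Joint eigenfunctions and finite volume]{Joint eigenfunctions and finite volume for locally symmetric spaces of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
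Let $\Ga$ be a Zariski dense discrete subgroup of infinite covolume in a simple Lie group $G$ of higher rank. We study square integrable joint eigenfunctions of the invariant differential operators on $\Ga\bs G/K$, with no hypothesis on the geometry at infinity. We prove that there are none when $\Ga$ is tempered. When $G$ has rank two and is not of type $A_2$, we prove for every such $\Ga$ that there are none whose spectral parameter lies outside a fixed neighborhood of the walls.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected simple Lie group with trivial center and of real rank $r\geq2$, let $X=G/K$ be its symmetric space, and let $\Ga$ be a torsion-free, Zariski dense, discrete subgroup of $G$. This paper is concerned with the following problem: if $L^2(\Ga\bs X)$ contains a joint eigenfunction of the invariant differential operators, must $\Ga\bs X$ have finite volume?

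We need some notation. Let $G=KAN$ be an Iwasawa decomposition, $\fa$ the Lie algebra of $A$, $\fa^+$ the closed positive chamber, $W$ the Weyl group, and $\rho$ the half sum of the positive roots, counted with multiplicities. We write $g\in k(g)e^{H(g)}N$. The spherical functions are
$$
\varphi_\lambda(g)=\int_K e^{(i\lambda-\rho)(H(gk))}\,dk,\qquad \lambda\in\fa^*_{\mathbb C},
$$
and a function $f\ne0$ on $\Ga\bs X$ is a joint eigenfunction with parameter $\lambda$ when
$$
\int_K f(ykg)\,dk=\varphi_\lambda(g)f(y),\qquad y\in\Ga\bs G,\ g\in G.
$$
Let $\eta$ be the supremum of $|\Im\lambda|$ over the joint spectrum of $L^2(\Ga\bs X)$. One has $0\le\eta\leq|\rho|$, and $\Ga$ is called \emph{tempered} when $\eta=0$.

The size of $\Ga$ is measured by the Cartan projection $\mu:G\to\fa^+$, defined by $g\in Ke^{\mu(g)}K$. We put
\begin{equation}\label{psi}
\cN(a)=\#\{\gamma\in\Ga:\ |\mu(\gamma)-a|\le1\},\qquad
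\psi(v)=\limsup_{|a|\to\infty,\ a/|a|\to v}\frac{\log\cN(a)}{|a|}
\end{equation}
for unit vectors $v\in\fa^+$, and extend $\psi$ homogeneously. This is the growth indicator of J.-F. Quint \cite{Q}.

In rank one, square integrable eigenfunctions are common in infinite volume. In higher rank two kinds of obstruction are known. T. Weich and L. Wolf \cite{WW} excluded real parameters under dynamical assumptions on the action of $\Ga$ on a compactification of $X$. These assumptions hold for Anosov subgroups. S. Edwards, M. Fr\k aczyk, M. Lee and H. Oh \cite{EFLO} treated all Zariski dense subgroups of infinite covolume, but only \emph{positive} eigenfunctions. They ask whether such a quotient can carry any square integrable eigenfunction of the Laplacian \cite[Question 1.1]{EFLO}. Our result requires neither positivity nor a condition at infinity.

\medskip
\noindent{\bf Main Theorem.} {\it Assume that $\Ga\bs X$ has infinite volume and that $L^2(\Ga\bs X)$ contains a joint eigenfunction with parameter $\lambda$.

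$(i)$ The group $\Ga$ is not tempered.

$(ii)$ If $r=2$ and the restricted root system of $G$ is not $A_2$, then
\begin{equation}\label{walls}
\dist(\Re\lambda,\ \text{walls})\le C\eta,
\end{equation}
with a constant $C$ depending only on $G$.

$(iii)$ For arbitrary $G$, if $\psi(v)\le\rho(v)$ for one vector $v$ of the open chamber, then \eqref{walls} holds with a constant depending only on $\Ga$.}
\medskip

Part $(ii)$ covers all irreducible bounded symmetric domains of rank two. For these, and for the other groups in $(ii)$, a single square integrable joint eigenfunction with a sufficiently regular parameter forces $\Ga$ to be a lattice. The group may be infinitely generated and its limit set may be the whole Furstenberg boundary. By $(i)$, the Laplacian of a tempered quotient has no eigenvalue of finite multiplicity, since the eigenspace would contain a joint eigenfunction.

The theorem falls short of a full solution. For non-tempered groups it leaves open the parameters near the walls, and in type $A_2$ or in rank at least three it needs the hypothesis of $(iii)$. It does not treat eigenvalues of the Laplacian of infinite multiplicity.

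The proof compares two estimates for $\cN$. An eigenfunction which violates the conclusion keeps $\cN(a)$ from being much smaller than $e^{\rho(a)}$ in any direction. In the tempered case there is a matching upper bound, and the two together give a finite Bowen--Margulis--Sullivan measure. A theorem of Fr\k aczyk and Lee \cite{FL} then applies. In the non-tempered case we need a direction in which $\Ga$ grows slowly. The bounds for $\psi$ deduced from property (T) in \cite{Q2} and \cite{LO} lie above $\rho$, so they do not provide one.

In rank two we find such a direction by the high entropy method of M. Einsiedler and A. Katok \cite{EK}. In \cite{FL} this method is applied to a finite $A$-invariant measure on $\Ga\bs G$. Our measures are only asymptotically invariant and may escape to infinity, so we take their limits in an auxiliary compact space, in the spirit of \cite{FG}.

\section{Spherical functions and discrete subgroups}

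We write $Y=\Ga\bs G$. Let $Z=MA$ be the centralizer of $A$, and let $P=ZN$ and $P^-=ZN^-$ be the two opposite minimal parabolic subgroups. A linear form on $\fa$ is evaluated at $x\in Z$ through the logarithm of the $A$-component of $x$. The letters $c$ and $C$ denote positive constants which may change from line to line.

\subsection{Preliminaries on spherical functions}
The facts below are in \cite{GV} and \cite{H}. Put $\Xi=\varphi_0$. There is an integer $d$ such that, for $a\in\fa^+$,
\begin{equation}\label{Xi}
1\le e^{\rho(a)}\Xi(e^a)\le C(1+|a|)^d,\qquad
|\varphi_\lambda(e^a)|\le e^{|\Im\lambda|\,|a|}\,\Xi(e^a).
\end{equation}
For a non-negative $\chi\in C_c^\infty(\Ga\bs X)$, the Bochner--Godement theorem gives
\begin{equation}\label{Phi}
\Phi(g):=\int_Y\chi(yg)\chi(y)\,dy=\int\varphi_\lambda(g)\,d\sigma(\lambda),
\end{equation}
where $\sigma$ is a finite, positive, $W$-invariant measure on the joint spectrum. Since $\chi$ is smooth, $\sigma$ has moments of all orders. If $\chi$ is not orthogonal to a square integrable joint eigenfunction with parameter $\lambda_0$, then $\sigma(\{\lambda_0\})>0$.

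Every $\lambda$ in the spectrum satisfies $\bar\lambda=w\lambda$ for some $w\in W$. If $\lambda$ is not real, then $w\neq1$ and $w$ fixes $\Re\lambda$. Hence \emph{the real part of a non-real point of the spectrum lies on a wall}.

Let $\varpi(\lambda)=\prod\langle\alpha,\lambda\rangle$, the product being over the positive indivisible roots, and let $\mathbf c$ be Harish-Chandra's function. For small $\varepsilon_0$, the function $\mathbf b=\varpi\mathbf c$ is holomorphic and of polynomial growth in the tube $|\Im\lambda|\le\varepsilon_0$, and it has no real zero. For regular $\lambda$ in this tube and $a$ in the open chamber,
\begin{equation}\label{HC}
e^{\rho(a)}\varphi_\lambda(e^a)=\sum_{w\in W}\mathbf c(w\lambda)e^{iw\lambda(a)}\Big(1+\sum_{\beta}C_\beta(w\lambda)e^{-\beta(a)}\Big).
\end{equation}
Here $\beta$ runs over the non-zero sums of positive roots. For any fixed $a_0$ in the open chamber, $|C_\beta(\lambda)|\le Ce^{\beta(a_0)}$ uniformly in the tube.

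\subsection{Preliminaries on Zariski dense subgroups}
The function $\psi$ is upper semicontinuous and concave \cite{Q}. Moreover,
\begin{equation}\label{temp}
\eta=0\quad\Longleftrightarrow\quad\psi\le\rho,
\end{equation}
see \cite{EO} and \cite{LWW}.

By the integration formula in polar coordinates, the set of $k\in K$ for which $ke^aK$ lies in a given ball of $X$ of fixed radius has measure at most $Ce^{-2\rho(a)}$. Consequently, for $\chi$ as above, $a\in\fa^+$, and $g$ in a compact set,
\begin{equation}\label{count}
\int_K\chi(gke^a)\,dk\le Ce^{-2\rho(a)}\sup_{|a'-a|\le C}\cN(a').
\end{equation}
The same bound follows for $\Phi(e^a)$.

\begin{lem}\label{upper}
If $\Ga$ is tempered, then $\cN(a)\le Ce^{\rho(a)}$. Hence, for $a\in\fa^+$ and $g$ in a compact set,
$$
\int_K\chi(gke^{\pm a})\,dk\le Ce^{-\rho(a)},\qquad \Phi(e^a)\le Ce^{-\rho(a)}.
$$
\end{lem}
\begin{proof}
Quint \cite[Proposition 2.3.1]{Q} constructs a map $\pi:\Ga\times\Ga\to\Ga$ such that $\mu(\pi(\gamma_1,\gamma_2))-\mu(\gamma_1)-\mu(\gamma_2)$ is bounded. On the pairs with $|\mu(\gamma_1)-a|\le1$ and $|\mu(\gamma_2)-b|\le1$, its multiplicity is bounded independently of $a$ and $b$. So there are $c,\kappa>0$ such that, for all $a$ and $b$, some $b'$ with $|b'-a-b|\le\kappa$ satisfies $\cN(b')\ge c\,\cN(a)\cN(b)$.

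By induction we find $a_n$ with $|a_n-na|\le n\kappa$ and $\cN(a_n)\ge c^{n-1}\cN(a)^n$. Since $\psi\le\rho$, we have $\cN(a_n)\le e^{\rho(a_n)+o(n)}$. Taking $n$-th roots gives $c\,\cN(a)\le e^{\rho(a)+\kappa|\rho|}$. The other bounds follow from \eqref{count}, because $\rho(\mu(e^{-a}))=\rho(a)$.
\end{proof}

Write also $g\in k^-(g)e^{H^-(g)}N^-$, and identify both $G/P$ and $G/P^-$ with $K/M$. The map $gM\mapsto(k(g),k^-(g),H(g))$ identifies $G/M$ with an open subset of $K/M\times K/M\times\fa$. In these coordinates the invariant measure is
\begin{equation}\label{Haar}
dg=c\,e^{2\rho(H(g)-H^-(g))}\,dk\,dk^-\,dH .
\end{equation}
We shall use the following case of the theorem of Fr\k aczyk and Lee (\cite{FL}, see also \cite[Theorem 4.1]{EFLO}).

\begin{prop}\label{FL}
Let $\nu$ and $\nu^-$ be non-zero finite measures on $G/P$ and $G/P^-$ such that, for all $\gamma\in\Ga$,
\begin{equation}\label{conf}
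\frac{d\gamma_*\nu}{d\nu}(k)=e^{-\rho(H(\gamma^{-1}k))},\qquad
\frac{d\gamma_*\nu^-}{d\nu^-}(k)=e^{\rho(H^-(\gamma^{-1}k))}.
\end{equation}
If the $\Ga$-invariant measure
\begin{equation}\label{BMS}
d\mathbf m=e^{\rho(H(g)-H^-(g))}\,d\nu\,d\nu^-\,dH
\end{equation}
induces a finite measure on $\Ga\bs G/M$, then $\Ga$ is a lattice.
\end{prop}

\subsection{Preliminaries on leafwise measures}
For an indivisible root $\alpha$, put $\fu_\alpha=\fg_\alpha\oplus\fg_{2\alpha}$ and $U_\alpha=\exp\fu_\alpha$. The algebra $\fu_\alpha$ is generated by $\fg_\alpha$. We call a subalgebra \emph{graded} if it is stable under $\Ad(A)$.

Let $G$ act on the right, continuously and locally freely, on a compact metric space, and let $m$ be an $A$-invariant probability measure on it. Let $m_x^\alpha$ be the leafwise measures of $m$ along $U_\alpha$. They are Radon measures on $U_\alpha$ whose supports contain the identity. Let $\fp_\alpha(x)$ be the smallest graded subalgebra of $\fu_\alpha$ whose group contains $\supp m_x^\alpha$. Let $\fh_\alpha(x)\subset\fp_\alpha(x)$ be the largest graded subalgebra whose group preserves $m_x^\alpha$ under left and right translations.

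\begin{prop}\label{EK}
$(i)$ There is a set of full measure such that $u\in\supp m_x^\alpha$ whenever $u\in U_\alpha$ and both $x$ and $xu$ belong to this set.

$(ii)$ If $\fh_\alpha(x)=\fu_\alpha$ almost everywhere, then $m$ is $U_\alpha$-invariant.

$(iii)$ For almost every $x$ and all $\beta\ne\pm\alpha$,
\begin{equation}\label{bracket}
[\fp_\alpha(x),\fp_\beta(x)]\subset\bigoplus_\gamma\fh_\gamma(x).
\end{equation}
\end{prop}

Parts $(i)$ and $(ii)$ are general properties of leafwise measures \cite[Section 6]{EL}. Part $(iii)$ is the high entropy theorem \cite[Theorem 8.5]{EK}, applied to the unipotent group generated by $U_\alpha$ and $U_\beta$. That theorem concerns locally free actions and does not require the space to be homogeneous.

\section{Growth in rank two}

Throughout this section $r=2$ and the root system is $B_2$, $BC_2$ or $G_2$. There are $2q$ positive indivisible roots, with $q=2$ or $3$. We number them $\alpha_1,\dots,\alpha_{2q}$ in angular order and put $\alpha_{i+2q}=-\alpha_i$, so that indices are taken modulo $4q$. Let $t_i(a)$ be the trace of $\ad a$ on $\fu_{\alpha_i}$, and let
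$$
\theta_1=t_1+\dots+t_q,\qquad \theta_2=t_{q+1}+\dots+t_{2q}.
$$
Thus $\theta_1+\theta_2=2\rho$. The direction of slow growth is given by the next theorem.

\begin{thm}\label{growth}
If $\Ga$ is not a lattice, then $\psi\le\max(\theta_1,\theta_2)$ in the open chamber. In particular $\psi(v_0)\le\rho(v_0)$ for a vector $v_0$ of the open chamber which depends only on $G$.
\end{thm}

The second assertion follows from the first. On the wall $\alpha_1=0$, the reflection in $\alpha_1$ shows that $t_i=t_{2q+2-i}$ for $2\le i\le2q$. Hence $\theta_1-\theta_2=-t_{q+1}<0$ there. On the other wall, $\theta_1-\theta_2>0$ by symmetry. So $\theta_1=\theta_2=\rho$ on an interior ray.

We begin with the algebraic part of the argument. We write $\fp_i$, $\fh_i$, $\fu_i$ for the algebras attached to $\alpha_i$.

\begin{lem}\label{roots}
Let $\fh_i\subset\fp_i\subset\fu_i$ be graded subalgebras satisfying \eqref{bracket}. Assume that $\fp_i=\fu_i$ for $i=2q$ and $i=2q+1$. Assume also that $\fp_i\neq0$ for some $i\in[1,q]$ and for some $i\in[3q+1,4q]$. Then $\fh_i=\fu_i$ for all $i$.
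\end{lem}
\begin{proof}
Suppose that $q<|j-i|<2q$, so that $\alpha_i$ and $\alpha_j$ form an obtuse angle and are not opposite. The reflection in $\alpha_j$ sends $\alpha_i$ to $\alpha_l$, where $l=2j+2q-i$. Suppose that $\fp_j$ contains a root vector $E\ne0$, with root $\beta$. If $\gamma$ is a root equal to $\alpha_i$ or $2\alpha_i$, then $n=-2\langle\gamma,\beta\rangle/\langle\beta,\beta\rangle$ is a positive integer. By the representation theory of $\mathfrak{sl}_2$, $(\ad E)^n$ maps $\fg_\gamma$ bijectively onto $\fg_{\gamma+n\beta}$. Repeated use of \eqref{bracket} now gives
\begin{equation}\label{rule}
\fp_i\neq0\ \Rightarrow\ \fh_l\ne0,\qquad\quad \fp_i=\fu_i\ \Rightarrow\ \fh_l=\fu_l.
\end{equation}

Let $S=\{i:\fp_i\ne0\}$. We first show that $S$ contains every index.

Let $q=2$. By \eqref{rule}, if $S$ contains $i$ and $i+3$, it contains the interval between them. The assumptions give $[2,5]\subset S$ and $[4,7]\subset S$. The pair $(7,10)$ gives the rest.

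Let $q=3$. If $S$ contains $i$ and $i+4$, it contains $i+2$. If it contains $i$ and $i+5$, it contains $i+1$ and $i+4$, and then the whole interval. Since $S$ contains $6$, $7$ and one of $1,2,3$, it contains $3$ and $5$. By symmetry it contains $10$ and $8$. The pairs $(3,8)$, $(5,10)$ and $(10,15)$ give the rest.

We may now take $j=i\pm(q+1)$ in \eqref{rule}. We obtain $\fh_{i\pm2}=\fu_{i\pm2}$ whenever $\fp_i=\fu_i$. Starting from $i=2q$ and $i=2q+1$, we reach all indices.
\end{proof}

\medskip\noindent{\sl Proof of Theorem \ref{growth}.} We assume that $\psi(v)>\max(\theta_1(v),\theta_2(v))$ for a unit vector $v$ of the open chamber, and we prove that $\Ga$ is a lattice.

\medskip\noindent{\sl Step 1: a free semigroup with many generators.}

This is a Schottky construction of the kind used in \cite{B} and \cite{Q}. There are $\delta>0$ and a sequence of points $a\to\infty$, with $a/|a|\to v$, such that
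$$
\log\cN(a)\ge\max(\theta_1(a),\theta_2(a))+\delta|a|.
$$
Write the elements counted by $\cN(a)$ as $\gamma=k_\gamma e^{\mu(\gamma)}l_\gamma^{-1}$. Along a subsequence the distribution of the pairs $(k_\gamma,l_\gamma)\in K\times K$ converges. Take $(k_0,l_0)$ in the support of the limit, and put $\xi_0=k_0P$ and $\xi_0^-=l_0P^-$. Points of $G/P$ and $G/P^-$ are called transverse when they are of the form $gP$ and $gP^-$.

Choose $s_1,\dots,s_m\in\Ga$ with the following properties: the $s_i\xi_0$ are distinct and transverse to $\xi_0^-$, the $s_i^{-1}\xi_0^-$ are distinct, and the $s_is_1^{-1}$ generate a Zariski dense subgroup. This can be done inductively, avoiding finitely many proper subvarieties at each stage. Indeed, $s_2s_1^{-1}$ has infinite order. As long as the identity component of the Zariski closure obtained so far is proper, we take the next $s_is_1^{-1}$ outside its normalizer, and the dimension increases.

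Take small compact neighborhoods $O$ of $\xi_0$ and $O^-$ of $\xi_0^-$. Then the $s_iO$ are disjoint, the $s_i^{-1}O^-$ are disjoint, and $\cU=\bigcup s_iO$ is transverse to $O^-$. Put $\cU^-=\bigcup s_i^{-1}O^-$. We keep the $\gamma$ for which $(k_\gamma,l_\gamma)$ lies in a fixed small neighborhood of $(k_0,l_0)$. They form a positive proportion.

Every point of $\cU$ can be written $l_\gamma nP$ with $n\in N^-$ bounded, and
\begin{equation}\label{contr}
\gamma\, l_\gamma n=h\,e^{\mu(\gamma)},\qquad h=k_\gamma\, e^{\mu(\gamma)}ne^{-\mu(\gamma)}.
\end{equation}
For large $a$ it follows that $\gamma$ maps $\cU$ into $O$ with an arbitrarily small Lipschitz constant. If $\gamma\,\cU$ meets $\gamma'\cU$, the corresponding elements $h$ and $h'$ differ by a bounded $p\in P$. Then $e^{-\mu(\gamma)}pe^{\mu(\gamma')}$ is bounded, and so is $\gamma^{-1}\gamma'$, independently of $a$. The same statements hold for $\gamma^{-1}:\cU^-\to O^-$. Since $\Ga$ is discrete, we can again keep a positive proportion of the $\gamma$ so that the sets $\gamma\,\cU$ are disjoint, and the sets $\gamma^{-1}\cU^-$ are disjoint too.

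Let $F$ be the set of all products $s_i\gamma$. Let $\Omega=F^{\mathbb Z}$, with the uniform Bernoulli measure $\bP$ and the shift $T$. We call $\om^-=(\om_i)_{i<0}$ the past of $\om$, and $(\om_i)_{i\ge0}$ its future. The points
$$
\xi(\om)=\bigcap_n\om_0\cdots\om_n\,\cU,\qquad \xi^-(\om)=\bigcap_n\om_{-1}^{-1}\cdots\om_{-n}^{-1}\,O^-
$$
are transverse. They are continuous injective functions of the future and of the past, respectively. Using a section of $G\to G/P^-$ over $O^-$, we write $\xi^-(\om)=g_0(\om^-)P^-$ and
$$
\xi(\om)=g(\om)P,\qquad g(\om)=g_0(\om^-)n(\om),\quad n(\om)\in N^-.
$$
The maps $g_0$ and $n$ are continuous, with values in compact sets independent of $a$. We have
\begin{equation}\label{cocycle}
\om_0\,g(T\om)=g(\om)z(\om),\qquad z(\om)\in Z.
\end{equation}
The element $z(\om)$ is the $Z$-component of $g_0(\om^-)^{-1}\om_0g_0((T\om)^-)\in P^-$, so it depends only on $\om^-$ and $\om_0$. Let $\tau(\om)\in\fa$ be the logarithm of its $A$-component, and let $\bar\tau=\int\tau\,d\bP$. By \eqref{contr}, $z(\om)=p'e^{\mu(\gamma)}p$ with $p,p'\in P$ bounded. Hence $|\tau-a|\le C$.

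We now fix $a$ so large that $\tau$ takes its values in a compact subset of the open chamber and
\begin{equation}\label{big}
\log\#F>\max(\theta_1(\bar\tau),\theta_2(\bar\tau)).
\end{equation}

\medskip\noindent{\sl Step 2: non-trivial conditional measures.}

We use a filtration of Ledrappier--Young type (compare \cite{LL}). For $1\le j\le 2q+1$, let $N_j^-$ be the group generated by the $U_{-\alpha_i}$ with $j\le i\le2q$. Then $N_j^-=U_{-\alpha_j}\ltimes N_{j+1}^-$ for $j\le 2q$. Write $\om\sim_j\om'$ when $\om$ and $\om'$ have the same past and
$$
u(\om,\om'):=g(\om)^{-1}g(\om')\in N_j^-.
$$
Let $\bP_\om^j$ be the conditional measure of $\bP$ on the class of $\om$. For $\om'$ in this class, let $\bar u(\om,\om')$ be the $U_{-\alpha_j}$-component of $u(\om,\om')$.

\begin{lem}\label{slices}
$(i)$ For $j=1$ and almost every $\om$, the $\fg_{-\alpha_1}$-component of $\log\bar u(\om,\om')$ lies in any given proper subspace with $\bP^1_\om$-probability zero.

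$(ii)$ There is $j\in[q+1,2q]$ such that $\bP_\om^j\{\bar u(\om,\om')\ne e\}>0$ for almost every $\om$.
\end{lem}
\begin{proof}
Under $\bP^1_\om$, the law of $\xi(\om')$ is stationary for the uniform measure on $F$. Since $F$ generates a Zariski dense semigroup, this law vanishes on proper subvarieties of $G/P$ \cite{GM}. This gives $(i)$.

Let $\Omega_j$ be the set of $\om$ for which $\bP^j_\om$ is not carried by a single class of $\sim_{j+1}$. By \eqref{cocycle}, $T\om\sim_jT\om'$ if and only if $\om\sim_j\om'$ and $\om_0=\om_0'$. So $\bP^j_{T\om}$ is the image under $T$ of $\bP_\om^j$ conditioned on the letter $\om_0$. Hence $T^{-1}\Omega_j\subset\Omega_j$ up to a null set, and $\bP(\Omega_j)$ is $0$ or $1$. If $(ii)$ fails, all $\Omega_j$ with $j>q$ are null. The classes of $\sim_{2q+1}$ are points, so $\om$ is then almost surely determined by $\om^-$ and
$$
p(\om)=n(\om)N_{q+1}^-\in N^-/N^-_{q+1}=P^-/ZN^-_{q+1}.
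$$

We derive a contradiction by the argument which proves Ruelle's inequality. Identify the last space with a Euclidean space, and let $Q(\om)$ be the dyadic cube of side $\varepsilon$ containing $p(\om)$. Fix an integer $t\ge1$, and put $V=(\om_0,\dots,\om_{t-1})$ and $z_t=z(\om)\cdots z(T^{t-1}\om)$. The element $n(T^t\om)z_t^{-1}n(\om)^{-1}$ of $P^-$ depends only on $\om^-$ and $V$, and it maps $p(\om)$ to $p(T^t\om)$.

Its differential at $p(\om)$ is the map induced by $\Ad(z_t^{-1})$, composed on both sides with maps which are bounded, together with their inverses, independently of $t$. The map induced by $\Ad(z_t^{-1})$ is expanding and has Jacobian $e^{\theta_1(z_t)}$. For small $\varepsilon$, the image of $Q(\om)$ therefore meets at most $Ce^{\theta_1(z_t)}$ cubes, with $C$ independent of $t$. Writing $\Ent$ for Shannon entropy and using stationarity, we get
\begin{align*}
t\log\#F+\Ent(Q\mid\om^-)&=\Ent(V,\,Q\circ T^t\mid\om^-)\\
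&\le\Ent(Q\mid\om^-)+\Ent(V\mid Q,\om^-)+t\,\theta_1(\bar\tau)+\log C.
\end{align*}
As $\varepsilon\to0$, $\Ent(V\mid Q,\om^-)$ tends to $0$. Dividing by $t$ and letting $t\to\infty$, we contradict \eqref{big}.
\end{proof}

\medskip\noindent{\sl Step 3: asymptotically invariant measures on $Y$.}

The map $(\om,x)\mapsto(T\om,z(\om)^{-1}x)$ preserves the measure $\bP\times dx$ on $\Omega\times Z$. Let $\cX$ be the quotient by this map, with the induced infinite measure. The group $A$ acts on $\cX$ on the right. By \eqref{cocycle}, $y(\om,x)=\Ga g(\om)x$ defines an $A$-equivariant map $\cX\to Y$. For $1\le j\le2q$, the set
$$
D_j=\{(\om,x):\ 0\le\alpha_j(x)<\alpha_j(\tau(\om))\}
$$
is a fundamental domain.

Let $\ell\ne0$ be a linear form with $\ell(\bar\tau)=0$. For $b\notin\mathbb R\bar\tau$, the ratios $\alpha_i(b)/\alpha_i(\bar\tau)$ are strictly monotone in $i\in[1,2q]$. We choose the sign of $\ell$ so that they decrease when $\ell(b)>0$. Then, for $i,j\in[1,2q]$, on the ray $\{\alpha_j=0,\ \ell>0\}$ we have
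\begin{equation}\label{signs}
\alpha_i>0\ \text{ if } i<j,\qquad \alpha_i<0\ \text{ if } i>j.
\end{equation}

The set $E_{j,n}=D_j\cap\{n\le\ell(x)\le2n\}$ has measure proportional to $n$. A point of $E_{j,n}$ is brought into $D_i$ by $O(n)$ shifts. Meanwhile $\ell(x)$ changes by a Birkhoff sum of $\ell\circ\tau$, which has mean zero. By the ergodic theorem, the maximum of these sums is $o(n)$ in probability. So the images of $E_{i,n}$ and $E_{j,n}$ in $\cX$ differ by a set of measure $o(n)$. Translation by a fixed element of $A$ changes them by a set of bounded measure.

Let $m_n$ be the image in $Y$ of the normalized measure on $E_{1,n}$. We have shown that, up to $o(1)$ in total variation, $m_n$ is invariant under each element of $A$, and that any $E_{j,n}$ may be used to define it.

Now take $j=1$, or $j$ as in Lemma \ref{slices}$(ii)$. Choose $(\om,x)$ uniformly in $E_{j,n}$, and then $\om'$ according to $\bP_\om^j$. We have
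\begin{equation}\label{couple}
y(\om',x)=y(\om,x)\cdot x^{-1}u(\om,\om')x .
\end{equation}
The law of $(\om',x)$ is at most $C/n$ times the restriction of $\bP\times dx$ to the set $\{0\le\alpha_j(x)\le C,\ n\le\ell(x)\le2n\}$. This set maps to $\cX$ with bounded multiplicity, and its image lies in that of $E_{j,n}$ up to a set of bounded measure. Hence \emph{the law of the point \eqref{couple} is at most $Cm_n$ plus a measure of mass $o(1)$}.

By \eqref{signs}, the $N^-_{j+1}$-component of $x^{-1}ux$ tends uniformly to $e$ as $n\to\infty$. The other component, $x^{-1}\bar ux\in U_{-\alpha_j}$, is bounded. It depends on $x$ only through $\alpha_j(x)$ and the $M$-component of $x$, so its law does not depend on $n$. The same is true of the joint law when several $\om'$ are drawn independently.

Steps 2 and 3 apply equally with future and past interchanged. One replaces $g(\om)$ by its product with a continuous $Z$-valued function, which changes $m_n$ by $o(1)$. The groups $N_j^-$ are replaced by the groups generated by the $U_{\alpha_i}$ with $1\le i\le j$, and $\theta_1$ is replaced by $\theta_2$. By \eqref{signs}, conjugation by $x$ now contracts the components with $i<j$. We obtain displacements in $U_{\alpha_{2q}}$ with property $(i)$ of Lemma \ref{slices}. For some $j\in[1,q]$, we also obtain displacements in $U_{\alpha_j}$ with property $(ii)$.

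\medskip\noindent{\sl Step 4: invariance under $G$.}

Fix a left-invariant Riemannian distance $d_G$ on $G$. Let $f_n:Y\to[-1,1]$ satisfy $|f_n(yg)-f_n(y)|\le C\,d_G(g,e)$, with $C$ independent of $n$. We claim that, for every $g\in G$,
\begin{equation}\label{almost}
\int_Y\big(f_n(yg)-f_n(y)\big)\,dm_n(y)\to0 .
\end{equation}

Let $\mathcal L$ be the compact metrizable space of $C$-Lipschitz functions $\phi:G\to[-1,1]$, with the action $(\phi g)(h)=\phi(gh)$. The maps $\iota_n:Y\to\mathcal L$ given by $\iota_n(y)(h)=f_n(yh)$ are equivariant. Let $\Lambda$ be a cocompact lattice in $G$. The diagonal action on $\mathcal L\times\Lambda\bs G$ is locally free. Let $m$ be any limit point of the products of $(\iota_n)_*m_n$ with the invariant probability measure on $\Lambda\bs G$. Then $m$ is $A$-invariant. For \eqref{almost} it suffices to prove that $m$ is $G$-invariant.

In Step 3, draw $L$ points $\om'$ independently, and pass to the limit along a further subsequence. We obtain a random point $\mathbf x$ with law $m$, and random elements $u_1,\dots,u_L$ of $U_{-\alpha_j}$, such that each $\mathbf xu_i$ has law at most $Cm$. The joint law of the $u_i$ is that of the elements $x^{-1}\bar ux$. By Proposition \ref{EK}$(i)$, almost surely $\log u_i\in\fp_{-\alpha_j}(\mathbf x)$.

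For $j=1$ and $L=\dim\fg_{\alpha_1}$, the $\fg_{-\alpha_1}$-components of the $\log u_i$ span $\fg_{-\alpha_1}$ almost surely. Hence $\fp_{2q+1}=\fu_{2q+1}$ almost everywhere. For $j$ as in Lemma \ref{slices}$(ii)$, the probability that all $u_i$ are trivial tends to $0$ as $L\to\infty$. Hence $\fp_{2q+j}\neq0$ almost everywhere. In the same way, the past gives $\fp_{2q}=\fu_{2q}$, and $\fp_j\ne0$ for some $j\in[1,q]$.

By Proposition \ref{EK} and Lemma \ref{roots}, $m$ is invariant under every $U_\alpha$, and so under $G$. This proves \eqref{almost}.

\medskip\noindent{\sl Step 5: conclusion.}

Let $\phi$, $\phi'$, $\phi''$ be smooth, compactly supported probability densities on $G$. We apply \eqref{almost} to functions $y\mapsto\int F_n(yh)\phi''(h)\,dh$, with arbitrary Borel functions $|F_n|\le1$. It follows that $\|m_n*\delta_g*\phi''-m_n*\phi''\|\to0$ in total variation. We integrate in $g$ against $\phi$ and against $\phi'$, and obtain
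$$
\limsup_n\|m_n*\phi-m_n*\phi'\|\le\|\phi-\phi*\phi''\|_1+\|\phi'-\phi'*\phi''\|_1 .
$$
Letting $\phi''$ run through an approximate identity, we see that the left side vanishes.

Take $\phi'=\phi*\delta_g$. The densities $d_n$ of $m_n*\phi$ then satisfy $\|d_n(\cdot\,g)-d_n\|_1\to0$. By equicontinuity, this is uniform for $g$ in compact sets. Thus the $\sqrt{d_n}$ are almost invariant unit vectors of $L^2(Y)$. Since $G$ has property (T), $L^2(Y)$ contains a non-zero invariant vector, and $Y$ has finite volume. \qed

\section{The proof of the Main Theorem}

The rank $r\ge2$ is now arbitrary. The Main Theorem will be deduced from Theorem \ref{growth} and the following statement.

\begin{thm}\label{fin}
Assume that $\Ga$ is not a lattice and that $L^2(\Ga\bs X)$ contains a joint eigenfunction with parameter $\lambda_0$. Then:

$(a)$ $\eta>0$;

$(b)$ if $\psi<\rho$ on a closed ball of radius $2\varepsilon$ which is centered at a unit vector and contained in the open chamber, then
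$$
\dist(\Re\lambda_0,\ \text{walls})\le C_0e^{3/\varepsilon}\eta,
$$
where $C_0$ depends only on $r$.
\end{thm}

\noindent{\sl Proof of the Main Theorem.} Part $(i)$ is $(a)$. By $(a)$ and \eqref{temp}, there is $v_1\in\fa^+$ with $\psi(v_1)>\rho(v_1)$. Let $v$ be as in $(iii)$. By concavity, $\psi<\rho$ at $v+t(v-v_1)$ for small $t>0$. By semicontinuity the same holds near such a point, so $(b)$ gives $(iii)$.

In the situation of $(ii)$, the ray through $v_0$ divides the open chamber into two open cones, and $v_1$ is not on this ray. For every $u$ in the cone on the side opposite to $v_1$, the vector $v_0$ is a combination of $u$ and $v_1$ with positive coefficients. Theorem \ref{growth} and concavity give $\psi(u)<\rho(u)$. Hence $(b)$ applies with an $\varepsilon$ depending only on $G$. \qed

\medskip
To prove Theorem \ref{fin}, we fix $\chi\in C_c^\infty(\Ga\bs X)$, with $0\le\chi\le1$, which is not orthogonal to the eigenfunction. We define $\Phi$ and $\sigma$ by \eqref{Phi}, so that $\sigma(\{\lambda_0\})>0$.

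We may assume that $\lambda_0$ is real. Otherwise $\eta>0$ and $\Re\lambda_0$ lies on a wall, and there is nothing to prove.

We recover the atom from the values of $\Phi$ in a cone. Let $B$ be a closed ball in the open chamber, and let $h\in C_c^\infty(B)$ have integral $1$. For $R\ge1$ and a continuous function $\Psi$ on $G$, put
$$
I_R(\Psi)=R^{-r}\int_{\fa}\varpi(i\partial_a)\big[h(a/R)e^{-i\lambda_0(a)}\big]\,e^{\rho(a)}\Psi(e^a)\,da .
$$
The operator $\varpi(i\partial_a)$ is there to cancel the poles of $\mathbf c$. Clearly
\begin{equation}\label{IR}
|I_R(\Psi)|\le CR^{-r}\int_{RB}e^{\rho(a)}|\Psi(e^a)|\,da .
\end{equation}

\begin{lem}\label{atom}
For real $\lambda$, $|I_R(\varphi_\lambda)|$ is bounded by a polynomial in $|\lambda|$ which does not depend on $R$, and
$$
\lim_{R\to\infty}I_R(\varphi_\lambda)=\mathbf b(\lambda_0)\,\#\{w\in W:\ w\lambda=\lambda_0\}.
$$
\end{lem}

We postpone the proof of the lemma to the end of the section. By dominated convergence, it gives
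\begin{equation}\label{limit}
\lim_{R\to\infty}\int_{\fa^*}I_R(\varphi_\lambda)\,d\sigma(\lambda)=\#W\cdot\mathbf b(\lambda_0)\,\sigma(\{\lambda_0\})\ne0 .
\end{equation}

\medskip\noindent{\sl Proof of Theorem \ref{fin}$(a)$.} Suppose that $\eta=0$. The integral in \eqref{limit} is then $I_R(\Phi)$. Put
$$
u_R(g)=R^{-r}\int_{RB}e^{\rho(a)}\chi(ge^a)\,da,\qquad
u_R^-(g)=R^{-r}\int_{RB}e^{\rho(a)}\chi(ge^{-a})\,da .
$$
These functions are left $\Ga$-invariant and right $M$-invariant. By \eqref{IR} and \eqref{limit}, for large $R$,
\begin{equation}\label{lower}
\int_Y\chi u_R=\int_Y\chi u_R^-=R^{-r}\int_{RB}e^{\rho(a)}\Phi(e^a)\,da\ge c .
\end{equation}
By Lemma \ref{upper}, the measures $u_R(k)\,dk$ and $u_R^-(k)\,dk$ on $K/M$ have bounded mass. Along a subsequence they converge to measures $\nu$ and $\nu^-$. We show that Proposition \ref{FL} applies to them.

Fix a non-negative $\chi_1\in C_c^\infty(\Ga\bs X)$ equal to $1$ near $\supp\chi$. Fix also a closed ball $B_1$ in the open chamber whose interior contains $B$.

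Let $e^bn$ range over a compact subset of $AN$. We have $ke^bne^a=ke^{a+b}\cdot e^{-a}ne^a$, and the last factor tends to $e$ uniformly for $a\in RB$. Removing it changes the value of $\chi$ by at most $o(1)\chi_1(ke^{a+b})$. Also, $RB$ and $RB+b$ differ only within a shell of volume $O(R^{r-1})$. Lemma \ref{upper} therefore gives
$$
\int_K\sup_{b,n}\big|u_R(ke^bn)-e^{-\rho(b)}u_R(k)\big|\,dk\to0 .
$$
For $g\in G$, the map $k\mapsto k_1=k(gk)$ has Jacobian $e^{-2\rho(H(gk))}$, and $H(gk)=-H(g^{-1}k_1)$. Hence, for continuous $\phi$ on $K/M$,
\begin{equation}\label{transf}
\int_K\phi(k(gk))\,u_R(gk)\,dk\to\int\phi(k_1)\,e^{-\rho(H(g^{-1}k_1))}\,d\nu(k_1).
\end{equation}
For $g\in\Ga$ this is the first identity in \eqref{conf}. If $\nu$ were zero, \eqref{transf} with $\phi=1$ and bounded convergence would contradict \eqref{lower}. The same arguments apply to $\nu^-$.

It remains to bound the measure $\mathbf m$ of \eqref{BMS}. Define $\tilde u_R$ and $\tilde u_R^-$ like $u_R$ and $u_R^-$, with $\chi_1$ and $B_1$ in place of $\chi$ and $B$. Let $\Phi_1$ be the function \eqref{Phi} for $\chi_1$. By Lemma \ref{upper},
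\begin{equation}\label{mass}
\int_Y\tilde u_R\,\tilde u_R^-=R^{-2r}\int_{RB_1}\int_{RB_1}e^{\rho(a+a')}\Phi_1(e^{a+a'})\,da\,da'\le C .
\end{equation}
We have $\chi_1(yn)\ge\chi(y)$ for $n$ near $e$, and $RB-b\subset RB_1$ for bounded $b$ and large $R$. So, for $g$ in a compact set and $R$ large,
$$
\tilde u_R(g)\ge e^{-\rho(H(g))}u_R(k(g)),\qquad
\tilde u_R^-(g)\ge e^{\rho(H^-(g))}u_R^-(k^-(g)).
$$
Let $\phi\in C_c(G/M)$ be non-negative, with $\sum_\gamma\phi(\gamma g)\le1$. By \eqref{Haar} and \eqref{mass},
$$
\int\phi\;e^{\rho(H-H^-)}\,u_R(k)\,u_R^-(k^-)\,dk\,dk^-\,dH\le C
$$
for large $R$, with $C$ independent of $\phi$. After integration in $H$, the function $\phi\,e^{\rho(H-H^-)}$ becomes a continuous function on $K/M\times K/M$. In the limit we get $\int\phi\,d\mathbf m\le C$.

Thus $\mathbf m$ induces a finite measure on $\Ga\bs G/M$. By Proposition \ref{FL}, $\Ga$ is a lattice, contrary to the assumption. \qed

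\medskip\noindent{\sl Proof of Theorem \ref{fin}$(b)$.} We know that $\eta>0$. Suppose that the distance $D$ from $\lambda_0$ to the walls exceeds $C_0e^{3/\varepsilon}\eta$. The non-real part of the spectrum may contribute exponentially large terms to $I_R(\Phi)$, and we remove it by a convolution.

Let $B_2$ be the ball of the statement, and take for $B$ the concentric ball of radius $\varepsilon$. By \eqref{psi}, \eqref{Xi}, \eqref{count} and compactness, there is $\delta>0$ such that
\begin{equation}\label{decay}
\Phi(e^a)\le Ce^{-\delta R}\,\Xi(e^a),\qquad a\in RB_2 .
\end{equation}

Fix a smooth probability density supported in the unit ball of $\fa$, and let $J$ be its Fourier transform. We have $J(0)=1$, and $|J(\xi)|<1$ for real $\xi\ne0$. The constant $C_0$ is chosen so that
$$
|J(\xi+i\zeta)|\le C_0/|\xi|\qquad\text{for }|\zeta|\le1 .
$$
Let $n=\lfloor\varepsilon\eta R\rfloor$, with $R$ large, and put
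$$
\hat p_R(\lambda)=\sum_{w\in W}J\big((w\lambda-\lambda_0)/\eta\big)^n .
$$
This is a $W$-invariant Paley--Wiener function of exponential type at most $\varepsilon R$. By the spherical Paley--Wiener theorem \cite{H}, there is a smooth $K$-bi-invariant function $p_R$, supported in $\{|\mu(g)|\le\varepsilon R\}$, such that $\varphi_\lambda*p_R=\hat p_R(\lambda)\varphi_\lambda$. Hence
\begin{equation}\label{spectral}
I_R(\Phi*p_R)=\int\hat p_R(\lambda)\,I_R(\varphi_\lambda)\,d\sigma(\lambda).
\end{equation}

Let $\lambda$ be a non-real point of the spectrum. Every $\Re w\lambda$ lies on a wall, so $|\Re w\lambda-\lambda_0|\ge D$ and
$$
|\hat p_R(\lambda)|\le\#W\cdot(C_0\eta/D)^n\le Ce^{-3\eta R}.
$$
By \eqref{Xi} and \eqref{IR}, $|I_R(\varphi_\lambda)|\le CR^de^{2\eta R}$. So these points contribute $o(1)$ to \eqref{spectral}.

On $\fa^*$ we have $|\hat p_R|\le\#W$. Since $\lambda_0$ is regular, $\hat p_R\to1$ on $W\lambda_0$. By Lemma \ref{atom}, $I_R(\Phi*p_R)$ tends to the non-zero limit in \eqref{limit}.

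We now estimate the same quantity directly. If $a\in RB$ and $g\in\supp p_R$, then $\mu(e^ag^{-1})\in RB_2$. By \eqref{decay},
$$
|\Phi*p_R(e^a)|\le Ce^{-\delta R}\,(\Xi*|p_R|)(e^a)=Ce^{-\delta R}\,\Xi(e^a)\int_G|p_R|\,\Xi\,dg .
$$
On $\fa^*$ the functions $\hat p_R$ are dominated by a single rapidly decreasing function. By the Plancherel formula, $\|p_R\|_2$ is bounded. By \eqref{Xi}, the $L^2$ norm of $\Xi$ on $\supp p_R$ grows at most polynomially in $R$. The same is then true of the last integral. Now \eqref{IR} gives $I_R(\Phi*p_R)\to0$, a contradiction. \qed

\medskip\noindent{\sl Proof of Lemma \ref{atom}.} Put
$$
E(\lambda,a)=e^{\rho(a)}\varphi_\lambda(e^a)-\sum_{w\in W}\mathbf c(w\lambda)e^{iw\lambda(a)} .
$$
The sum equals $\varpi(\lambda)^{-1}\sum_w\det(w)\,\mathbf b(w\lambda)e^{iw\lambda(a)}$, and an alternating holomorphic function is divisible by $\varpi$. So $E$ is holomorphic in $\lambda$ for $|\Im\lambda|<\varepsilon_0$.

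On $RB$ all positive roots are at least $cR$. If $\varepsilon_0$ is small enough, \eqref{HC} gives, for some $\delta,m>0$,
$$
|\varpi(\lambda)E(\lambda,a)|\le C(1+|\lambda|)^me^{-\delta R},\qquad a\in RB,\quad|\Im\lambda|<\varepsilon_0 .
$$
For real $\lambda$, the same bound holds for $E$ itself. To see this, fix a regular $\zeta\in\fa^*$ with $|\zeta|<\varepsilon_0$. The polynomial $t\mapsto\varpi(\lambda+t\zeta)$ has a leading coefficient independent of $\lambda$. It is therefore bounded below by a positive constant on some circle $|t|=t_0\le1$, and we apply the maximum principle in $t$.

Let $\hat h(\xi)=\int h(a)e^{i\xi(a)}\,da$. Integration by parts gives, for real regular $\lambda$,
$$
I_R(\varphi_\lambda)=\sum_{w\in W}\mathbf b(w\lambda)\,\hat h\big(R(w\lambda-\lambda_0)\big)+O\big((1+|\lambda|)^me^{-\delta R}\big).
$$
By continuity this holds for all real $\lambda$. Since $\hat h$ is bounded, vanishes at infinity and satisfies $\hat h(0)=1$, both assertions follow. \qed

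\end{document}
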